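\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\md}{\mathcal{M}}
\newcommand{\mx}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\cdrp}{\mathsf{CDRP}}
\newcommand{\dto}{\stackrel{d}{\to}}

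\title[A short proof of localization for the CDRP]{A short proof of localization for the continuum directed random polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das and Zhu proved that the quenched density of a point on the continuum directed random polymer, viewed from its mode, converges in law to a random density proportional to $e^{-\calR}$, where $\calR$ is a two-sided 3D Bessel process. We give a short proof, for both point-to-point and point-to-line polymers. The Gibbs weight of the KPZ line ensemble is increasing in the top curve. By Helly's selection argument, this makes the laws of the scaled KPZ equation on a compact interval relatively compact in total variation. The theorem then reduces to a statement about one Brownian path near its maximum. The proof also gives the Bessel limit for the sum of any number of independent KPZ equations.
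\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The continuum directed random polymer ($\cdrp$) of Alberts, Khanin and Quastel \cite{akq} is a random path in a space-time white noise. Its free energy solves the Kardar--Parisi--Zhang (KPZ) equation. A polymer of length $t$ wanders a distance of order $t^{2/3}$, but the favorite region conjecture predicts that, once the noise is fixed, the position of the path at a given time is determined up to an error of order one.

Das and Zhu \cite{dz} proved this for the $\cdrp$ and identified the limit law of the quenched density. The aim of this paper is to give a much shorter proof of their theorem, in its full form and without using any of their intermediate results.

\subsection{Localization of directed polymers}
The $\cdrp$ is the limit of lattice polymers in the intermediate disorder regime \cite{akq2}. On the lattice, favorite sites for the endpoint were found in \cite{ch02,csy}, and Bates and Chatterjee \cite{bc} developed a general theory of endpoint localization. Comets and Nguyen \cite{cn} obtained the limit of the endpoint distribution around its mode for the stationary log-gamma polymer, whose free energy profile is a random walk.

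For the $\cdrp$ the profile is not a Brownian motion, and it has to be compared with one near a random point. The only earlier proof that we know, that of \cite{dz}, makes the comparison directly. It splits two Brownian bridges at the maximizer of their sum into non-intersecting bridges, and shows that these rescale to Dyson Brownian motion. It uses the convergence of the KPZ line ensemble to the Airy line ensemble to show that the Gibbs weight is close to $1$ on a shrinking random interval. A further argument bounds the mass at distances between $1$ and $t^{2/3}$ from the mode.

\subsection{Summary of results}
None of the steps just listed is needed here. We prove the following.
\begin{itemize}
\item On a compact interval, the laws of the scaled KPZ equation at times $t\ge1$ are relatively compact in total variation (Proposition \ref{p:compact}). This is the new ingredient.
\item A sum of $k$ independent KPZ equations, viewed from its maximum, converges to a Bessel process jointly with its exponential integral (Theorem \ref{t:bessel}).
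\item The cases $k=2$ and $k=1$ give the localization theorems of \cite{dz} (Theorems \ref{t:main} and \ref{t:main2}).
\end{itemize}
The scaling limit of the mode and the ergodicity theorem in \cite{dz} are separate results, which we do not revisit.

\subsection{The model and the main results}
Let $\xi$ be a space-time white noise. For $s<t$, let $\calZ(x,s;y,t)$ solve the stochastic heat equation
\[
\partial_t\calZ=\tfrac12\partial_{yy}\calZ+\calZ\xi,\qquad \lim_{t\downarrow s}\calZ(x,s;\cdot,t)=\delta_x .
\]
We take the version that is continuous and positive. The field satisfies the Chapman--Kolmogorov equation and is independent over disjoint time intervals \cite[Theorem 3.1]{akq}. The narrow wedge solution of the KPZ equation is $\calH(x,t):=\log\calZ(0,0;x,t)$. We need only the one-point marginals of the polymer.

\begin{definition}[Quenched densities]
Let $t>0$ and $p\in(0,1)$. Given $\xi$, the position at time $pt$ of the point-to-point $\cdrp$ from $(0,0)$ to $(0,t)$, and the endpoint of the point-to-line $\cdrp$ of length $t$, have the respective densities
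\begin{equation}\label{e:dens}
f_{p,t}(x):=\frac{\calZ(0,0;x,pt)\,\calZ(x,pt;0,t)}{\calZ(0,0;0,t)},\qquad
f_{*,t}(x):=\frac{\calZ(0,0;x,t)}{\int_\R\calZ(0,0;y,t)\,dy}.
\end{equation}
\end{definition}

\begin{definition}[Bessel process]\label{d:bessel}
Let $\mathbf B:\R\to\R^3$ be a standard two-sided Brownian motion with $\mathbf B(0)=0$. The two-sided 3D Bessel process with diffusion coefficient $\sigma>0$ is $\calR_\sigma:=\sqrt\sigma\,|\mathbf B|$.
\end{definition}

Bounding the Gaussian density by its maximum gives $\Ex e^{-\calR_\sigma(x)}\le\min\{1,C_\sigma|x|^{-3/2}\}$. Hence $\int_\R e^{-\calR_\sigma}\in(0,\infty)$ almost surely. Throughout, $C(\R)$ carries the uniform-on-compact topology.

\begin{theorem}[Point-to-point localization; {\cite[Theorem 1.4]{dz}}]\label{t:main}
Let $p\in(0,1)$. For every $t>0$, almost surely $f_{p,t}$ has a unique mode $\md_{p,t}$. As $t\to\infty$,
\[
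f_{p,t}(\md_{p,t}+\cdot\,)\dto\frac{e^{-\calR_2(\cdot)}}{\int_\R e^{-\calR_2(y)}\,dy}\qquad\text{in }C(\R).
\]
\end{theorem}

\begin{theorem}[Point-to-line localization; {\cite[Theorem 1.5]{dz}}]\label{t:main2}
For every $t>0$, almost surely $f_{*,t}$ has a unique mode $\md_{*,t}$. As $t\to\infty$,
\[
f_{*,t}(\md_{*,t}+\cdot\,)\dto\frac{e^{-\calR_1(\cdot)}}{\int_\R e^{-\calR_1(y)}\,dy}\qquad\text{in }C(\R).
\]
\end{theorem}

The limits have total mass one. So the quenched probability of lying within distance $K$ of the mode tends to $1$ in probability as $t\to\infty$ and then $K\to\infty$, which is the favorite region property. Both theorems follow from one result on the KPZ equation.

\begin{theorem}[Bessel limit with normalization]\label{t:bessel}
Fix an integer $k\ge1$ and $p_1,\dots,p_k>0$. Let $\calH_1,\dots,\calH_k$ be independent copies of $\calH$, and set $G_t(x):=\sum_{i=1}^k\calH_i(x,p_it)$. For every $t>0$, almost surely $G_t$ has a unique maximizer $\mx_t$. Put $R_t(x):=G_t(\mx_t)-G_t(\mx_t+x)$. As $t\to\infty$,
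\begin{equation}\label{e:bessel}
\Big(R_t,\int_\R e^{-R_t}\Big)\dto\Big(\calR_k,\int_\R e^{-\calR_k}\Big)\qquad\text{in }C(\R)\times(0,\infty).
\end{equation}
\end{theorem}

\begin{remark}
The convergence of $R_t$ is proved in \cite{dz} for $k=1,2$. For $k\ge3$ that approach needs a further path decomposition, which is left unproved in \cite[Remark 4.13]{dz}.
\end{remark}

\subsection{Proof ideas}
Under the $1:2:3$ scaling, $G_t$ becomes a process $S_t$ of unit order, and $R_t$ is obtained by magnifying $S_t$ diffusively around its maximum. Suppose first that the law of $S_t$ did not depend on $t$. Then absolute continuity with respect to Brownian motion would be enough to give the Bessel limit, as shown by Dauvergne, Sarkar and Vir\'ag \cite[Theorem 2.15 and Lemma 4.3]{dsv}. Das and Zhu discuss this route in \cite[Section 1.3]{dz} and identify the dependence on $t$ as the obstacle.

Uniform estimates on the Radon--Nikodym derivatives, such as those of \cite{CH16,wu}, do not by themselves remove it. Indeed, one can condition a Brownian motion on an event of probability $\frac12$ that concerns a window of width $t^{-2/3}$ around its maximizer. The derivative is then at most $2$, and yet the local limit changes. What is missing is \emph{compactness} of the derivatives in $L^1$.

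We get compactness from monotonicity. The Gibbs weight can only grow when the top curve is raised. Outside an event of small probability, the scaled KPZ equation therefore has an increasing density with respect to a Gaussian measure that does not depend on $t$. Increasing densities are automatically bounded on bounded sets, and Helly's argument extracts an almost everywhere convergent subsequence. Along this subsequence we may replace $S_t$ by one fixed process, with an error that vanishes in total variation. Such an error is unaffected by recentering, magnifying or integrating. In particular, the normalizing integral needs no separate estimate at intermediate distances.

Several ideas are taken from earlier work. The reduction to independent KPZ equations, the use of the line ensemble, the uniqueness argument and the parabolic cutoff follow \cite{dz}. Resampling on a larger interval and integrating out the two side intervals is a standard device for Gibbsian ensembles; see \cite{CH16,ham}, and \cite{dau} for bounded densities in the Airy case. Section \ref{sec:zoom} is a variant of the argument of \cite{dsv} that also keeps track of the integral. The Bessel limit at a Brownian maximum and its mixing property appear in \cite{agp,iva}, and a version with the integral, for the Brownian bridge, appears in \cite{dgl}.

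\subsection*{Outline}
Section \ref{sec:tools} states the published results that we use. Section \ref{sec:compact} proves compactness, and Section \ref{sec:zoom} treats a fixed process. Section \ref{sec:pf} combines the two.

\section{Framework and tools}\label{sec:tools}

\subsection*{Notation}
For a compact interval $I=[x_1,x_2]$ with $x_1<x_2$, the space $C(I)$ has the supremum norm and the pointwise order. A Borel function $u:C(I)\to[0,\infty]$ is \emph{increasing} if $f\le g$ implies $u(f)\le u(g)$. A random $Y\in C(I)$ is \emph{$\sigma$-Brownian} if the law of $Y-Y(x_1)$ is absolutely continuous with respect to that of a Brownian motion on $I$, started at $0$, with variance $\sigma$ per unit length. Unless stated otherwise, Brownian motions and bridges have $\sigma=1$.

\subsection{The KPZ line ensemble}
The scaled KPZ equation is
\[
\h_t(x):=t^{-1/3}\big(\calH(t^{2/3}x,t)+\tfrac t{24}\big).
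\]
Part (a) below is the Gibbs property of the top curve of the KPZ line ensemble, in scaled coordinates.

\begin{proposition}[{\cite[Theorems 2.15 and 1.2]{CH16}}]\label{p:gibbs}
Let $J$ be a compact interval.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=22pt]
\item For each $t\ge1$, one can couple $\h_t$ with a random continuous function $\h_t^{(2)}$ so that the following holds. Let $\calF$ be generated by $\h_t^{(2)}$ and by the values of $\h_t$ outside the interior of $J$. Given $\calF$, the law of $\h_t|_J$ has density $W/Z$ with respect to the Brownian bridge on $J$ with the same endpoint values, where
\[
W(f):=\exp\Big(-t^{2/3}\int_J e^{t^{1/3}(\h_t^{(2)}(x)-f(x))}\,dx\Big)
\]
and $Z>0$ is the $\calF$-measurable normalizing constant.
\item For each $t>0$, the process $\h_t|_J$ is $1$-Brownian.
\end{enumerate}
\end{proposition}

The only feature of $W$ that we use is that it is increasing. We need no estimate on $Z$ or on $\h_t^{(2)}$.

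\begin{proposition}\label{p:tight}
Fix $t_0>0$ and $x\in\R$. The two families of real random variables
\[
\big\{\h_t(x)\big\}_{t\ge t_0}\qquad\text{and}\qquad\Big\{\sup_{y\in\R}\big(\h_t(y)+\tfrac14y^2\big)\Big\}_{t\ge t_0}
\]
are tight.
\end{proposition}

For the first family, this follows from the stationarity of $\h_t(x)+x^2/2$ \cite[Proposition 1.4]{acq} and the one-point tail bounds of Corwin and Ghosal, recorded in \cite[Propositions 2.11 and 2.12]{cgh}. For the second, it is the qualitative content of \cite[Proposition 4.2]{cgh}.

\subsection{Brownian meanders}

\begin{proposition}[Denisov \cite{den}, Imhof \cite{imh}]\label{p:meander}
A Brownian motion $B$ on $[0,1]$ almost surely has a unique maximizer $\tau$, which has the arcsine law. Given $\tau=s$, the processes
\[
\big(B(s)-B(s-x)\big)_{x\in[0,s]}\qquad\text{and}\qquad\big(B(s)-B(s+x)\big)_{x\in[0,1-s]}
\]
are independent Brownian meanders. The law of a Brownian meander on $[0,s]$ has density $\sqrt{\pi s/2}\,/\calR_1(s)$ with respect to that of $\calR_1|_{[0,s]}$.
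\end{proposition}

\section{Compactness of the KPZ equation in total variation}\label{sec:compact}

This section contains the main step. Fix $I=[x_1,x_2]$, and let $\mu_t$ be the law of $\h_t|_I$.

\begin{proposition}\label{p:compact}
Every sequence in $\{\mu_t:t\ge1\}$ has a subsequence that converges in total variation.
\end{proposition}

Let $B$ be a Brownian motion on $I$ started at $0$. Define a $\sigma$-finite measure on $C(I)$ by
\[
\nu(A):=\int_\R\Pr(B+c\in A)\,dc .
\]

\begin{lemma}[Helly selection on path space]\label{l:helly}
Every sequence of increasing functions $u_n:C(I)\to[0,\infty]$ has a subsequence that converges $\nu$-almost everywhere in $[0,\infty]$.
\end{lemma}

We deduce the proposition first and prove the lemma afterwards.

\begin{proof}[Proof of Proposition \ref{p:compact}]
Let $J:=[x_1-1,x_2+1]$. For $a,b\in\R$, let $\gamma_{a,b}$ be the law of the restriction to $I$ of a Brownian bridge on $J$ from $a$ to $b$. With $\phi_s$ the centered Gaussian density of variance $s$,
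\begin{equation}\label{e:gamma}
\gamma_{a,b}(df)=\frac{\phi_1(f(x_1)-a)\,\phi_1(f(x_2)-b)}{\phi_{|J|}(b-a)}\,\nu(df).
\end{equation}
From now on $a:=\h_t(x_1-1)$ and $b:=\h_t(x_2+1)$. Fix $\e>0$. By Proposition \ref{p:tight} there is a constant $K$ such that the event $\mathsf A_t:=\{a\ge-K,\ b\ge-K\}$ satisfies
\begin{equation}\label{e:K}
\Pr\big(\mathsf A_t,\ \h_t|_I\le K\big)\ge1-\e\qquad\text{for all }t\ge1 .
\end{equation}
Our reference measure is $\gamma:=\gamma_{-K,-K}$. It is equivalent to $\nu$ and does not depend on $t$.

\medskip
\noindent\textbf{Step 1. An increasing density.}
We claim that for each $t\ge1$ there is a deterministic increasing function $u_t$ with
\begin{equation}\label{e:ut}
\Pr\big(\mathsf A_t,\ \h_t|_I\in df\big)=u_t(f)\,\gamma(df).
\end{equation}
For $f\in C(I)$, let $\bar f\in C(J)$ be the extension of $f$ that is linear on the two side intervals and has endpoint values $a$ and $b$. Let $\beta$ vanish on $I$ and consist of independent Brownian bridges from $0$ to $0$ on the side intervals. A bridge on $J$ from $a$ to $b$, given that its restriction to $I$ is $f$, has the law of $\bar f+\beta$. By Proposition \ref{p:gibbs}(a), the law of $\h_t|_I$ given $\calF$ therefore has the $\gamma$-density
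\[
v(f):=\frac{\Ex_\beta\big[W(\bar f+\beta)\big]}{Z}\cdot\frac{d\gamma_{a,b}}{d\gamma}(f),
\]
where $\Ex_\beta$ integrates over $\beta$ only. The first factor is increasing in $f$, because $W$ and $f\mapsto\bar f$ preserve order. By \eqref{e:gamma}, the second factor equals
\[
C\exp\big((a+K)f(x_1)+(b+K)f(x_2)\big),
\]
where $C>0$ does not depend on $f$. On $\mathsf A_t$ this is also increasing in $f$. Since $\mathsf A_t\in\calF$, Tonelli's theorem gives \eqref{e:ut} with $u_t(f):=\Ex[\ind_{\mathsf A_t}v(f)]$.

\medskip
\noindent\textbf{Step 2. A uniform bound.}
Let $\delta:=\gamma(\{g:g\ge K\})$. This is positive because $\gamma$ is equivalent to $\nu$. If $f\le K$, then by monotonicity and \eqref{e:ut},
\begin{equation}\label{e:bound}
\delta\,u_t(f)\le\int_{\{g\ge K\}}u_t(g)\,\gamma(dg)\le1 .
\end{equation}

\medskip
\noindent\textbf{Step 3. Compactness.}
By Lemma \ref{l:helly}, \eqref{e:bound} and bounded convergence, the functions $f\mapsto u_t(f)\ind\{f\le K\}$, $t\ge1$, form a relatively compact subset of $L^1(\gamma)$. They are the $\gamma$-densities of the measures
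\[
\mu_t':=\Pr\big(\mathsf A_t,\ \h_t|_I\le K,\ \h_t|_I\in\cdot\,\big).
\]
Thus $\{\mu_t'\}$ is covered by finitely many balls of radius $\e$ in the total variation norm. By \eqref{e:K} we have $\|\mu_t-\mu_t'\|\le\e$, so $\{\mu_t\}$ is covered by finitely many balls of radius $2\e$. As $\e$ is arbitrary, $\{\mu_t\}$ is totally bounded in the Banach space of finite signed measures on $C(I)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:helly}]
Let $Q$ be a countable dense subset of $C(I)$. By a diagonal argument, pass to a subsequence that converges in $[0,\infty]$ at every point of $Q$. Along it, put $u^-:=\liminf u_n$ and $u^+:=\limsup u_n$. Both functions are increasing.

Fix $f\in C(I)$. For real numbers $c<c'$ there is $g\in Q$ with $f+c\le g\le f+c'$, and so
\[
u^+(f+c)\le u^+(g)=u^-(g)\le u^-(f+c').
\]
Hence the open intervals $\big(u^-(f+c),u^+(f+c)\big)$, $c\in\R$, are pairwise disjoint, and at most countably many of them are nonempty. Taking $f=B$ and applying Fubini's theorem gives $\nu(u^-<u^+)=0$.
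\end{proof}

\begin{remark}
The process $2^{1/3}\h_t(2^{1/3}\,\cdot)$ converges weakly to the parabolic $\operatorname{Airy}_2$ process \cite{qs,vir}. By Proposition \ref{p:compact}, the convergence holds in total variation on every compact interval. We do not use this, since we never need to identify the limit points.
\end{remark}

\section{Bessel behavior of a fixed process around its maximum}\label{sec:zoom}

We now magnify a single process around its maximum. For a closed interval $J\subseteq\R$, let $\pi_J(x)$ be the point of $J$ nearest to $x$. For a function $g$ that is continuous on $J$, with $e^{-g}$ integrable on $J$, set
\[
T_Jg:=\Big(g\circ\pi_J,\ \int_Je^{-g}\Big)\in C(\R)\times(0,\infty).
\]
In this notation, \eqref{e:bessel} reads $T_\R R_t\dto T_\R\calR_k$. For $\lambda>0$ and $f\in C(I)$ with leftmost maximizer $\tau$, set
\[
\Theta_\lambda f:=T_{\lambda^2(I-\tau)}\Big[x\mapsto\lambda\big(f(\tau)-f(\tau+\lambda^{-2}x)\big)\Big].
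\]
The map $\Theta_\lambda$ is Borel, and it is unchanged when a constant is added to $f$.

\begin{proposition}\label{p:zoom}
Let $Y\in C(I)$ be $\sigma$-Brownian. Then almost surely $Y$ has a unique maximizer, and $\Theta_\lambda Y\dto T_\R\calR_\sigma$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
Uniqueness is inherited from Brownian motion. Write $\calR:=\calR_\sigma$ and $\calR^\lambda(x):=\lambda\calR(\lambda^{-2}x)$. Let $U$ be uniform on $I$ and independent of $\calR$. By Brownian scaling, $(U,\calR^\lambda)$ has the law of $(U,\calR)$. Fix a bounded continuous function $F$ on $C(\R)\times(0,\infty)$.

\medskip
\noindent\textbf{Step 1. Change of measure.}
The law of $Y-\max Y$ is absolutely continuous with respect to that of $-\calR(\cdot-U)|_I$. When $Y$ is a Brownian motion, this follows from Proposition \ref{p:meander} by conditioning on the maximizer and rescaling. The general case follows because $Y-\max Y$ is a function of $Y-Y(x_1)$. The process $-\calR(\cdot-U)$ has its unique maximum at $U$. So there is a random variable $D\ge0$, with $\Ex D=1$ and not depending on $\lambda$, such that
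\begin{equation}\label{e:D}
\Ex F(\Theta_\lambda Y)=\Ex\big[D\,F(T_{\lambda^2(I-U)}\calR^\lambda)\big].
\end{equation}

\medskip
\noindent\textbf{Step 2. Shrinking the window.}
The bounded random variable
\[
\Delta_\lambda:=F(T_{\lambda^2(I-U)}\calR^\lambda)-F(T_{[-\lambda,\lambda]}\calR^\lambda)
\]
has the same law as $F(T_{\lambda^2(I-U)}\calR)-F(T_{[-\lambda,\lambda]}\calR)$. Almost surely both intervals increase to $\R$ and $\int_\R e^{-\calR}<\infty$, so both of the last two terms tend to $F(T_\R\calR)$. Hence $\Delta_\lambda\to0$ in probability, and $\Ex[D\Delta_\lambda]\to0$.

\medskip
\noindent\textbf{Step 3. Removing the density.}
Let $\calG_s$ be generated by $\calR|_{[-s,s]}$. Blumenthal's zero--one law, applied to the six-dimensional Brownian motion $(\mathbf B(x),\mathbf B(-x))_{x\ge0}$, shows that $\bigcap_{s>0}\calG_s$ is trivial. By backward martingale convergence, $\Ex[D\mid\calG_s]\to1$ in $L^1$ as $s\downarrow0$. Since $T_{[-\lambda,\lambda]}\calR^\lambda$ is $\calG_{1/\lambda}$-measurable, \eqref{e:D} and Step 2 give
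\[
\Ex F(\Theta_\lambda Y)=\Ex\Big[\Ex[D\mid\calG_{1/\lambda}]\,F(T_{[-\lambda,\lambda]}\calR^\lambda)\Big]+o(1)
=\Ex F(T_{[-\lambda,\lambda]}\calR)+o(1).
\]
The right side tends to $\Ex F(T_\R\calR)$.
\end{proof}

\section{Proof of the localization theorems}\label{sec:pf}

We prove Theorem \ref{t:bessel} and then read off Theorems \ref{t:main} and \ref{t:main2}.

\begin{proof}[Proof of Theorem \ref{t:bessel}]
Let $\h_{t,i}$ be the scaled version of $\calH_i$, and define
\begin{equation}\label{e:S}
S_t(y):=\sum_{i=1}^kp_i^{1/3}\,\h_{p_it,i}(p_i^{-2/3}y)=t^{-1/3}\Big(G_t(t^{2/3}y)+\frac t{24}\sum_{i=1}^kp_i\Big).
\end{equation}

\noindent\textbf{Step 1. The maximizer.}
Let $\kappa:=\sum_i1/(4p_i)$ and $N_t:=\sup_y\big(S_t(y)-S_t(0)+\kappa y^2\big)$, so that
\begin{equation}\label{e:parabola}
S_t(y)-S_t(0)\le N_t-\kappa y^2\qquad\text{for all }y\in\R .
\end{equation}
Proposition \ref{p:tight}, applied to each summand, shows that $N_t$ is almost surely finite for every $t>0$ and that $\{N_t\}_{t\ge1}$ is tight. In particular, $S_t$ attains its maximum and $e^{G_t}$ is integrable.

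By Proposition \ref{p:gibbs}(b) and Brownian scaling, each summand in \eqref{e:S} is $1$-Brownian on every compact interval. The summands are independent, so $S_t$ is $k$-Brownian there. Hence almost surely $S_t$ has a unique maximizer on $[-m,m]$ for every integer $m\ge1$, and so it has a unique maximizer $\tau_t$ on $\R$. Then $\mx_t=t^{2/3}\tau_t$ is the unique maximizer of $G_t$. With $\lambda=\lambda(t):=t^{1/3}$ we have
\begin{equation}\label{e:RS}
R_t(x)=\lambda\big(S_t(\tau_t)-S_t(\tau_t+\lambda^{-2}x)\big).
\end{equation}

\medskip
\noindent\textbf{Step 2. Convergence on a compact interval.}
Fix $M>0$ and let $I:=[-2M,2M]$. We claim that
\begin{equation}\label{e:local}
\Theta_{\lambda(t)}(S_t|_I)\dto T_\R\calR_k\qquad\text{as }t\to\infty .
\end{equation}
It is enough to show that every sequence $t_n\to\infty$ has a subsequence along which \eqref{e:local} holds. Apply Proposition \ref{p:compact} on the $k$ intervals $p_i^{-2/3}I$. This gives a subsequence along which the law on $I$ of each summand in \eqref{e:S} converges in total variation. By independence, the law of $S_{t_n}|_I$ then converges in total variation to the law of some $Y\in C(I)$. A set that is null for all of these laws is null for their limit, so $Y$ is $k$-Brownian.

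Applying the same Borel map to two random variables does not increase their total variation distance. So the distance between the laws of $\Theta_{\lambda(t_n)}(S_{t_n}|_I)$ and $\Theta_{\lambda(t_n)}Y$ tends to $0$. Now \eqref{e:local} follows from Proposition \ref{p:zoom}.

\medskip
\noindent\textbf{Step 3. Removing the cutoff.}
Suppose that $N_t\le\kappa M^2/2$. By \eqref{e:parabola},
\[
S_t(y)-S_t(\tau_t)\le S_t(y)-S_t(0)\le-\kappa y^2/2\qquad\text{for }|y|\ge M .
\]
Thus $|\tau_t|<M$, and \eqref{e:RS} gives $\Theta_\lambda(S_t|_I)=T_{\lambda^2(I-\tau_t)}R_t$. Compare this pair with $T_\R R_t$. The first coordinates agree on $[-\lambda^2M,\lambda^2M]$. The second coordinates differ by at most
\[
\lambda^2\int_{|y|\ge M}e^{-\lambda\kappa y^2/2}\,dy,
\]
which tends to $0$ as $t\to\infty$. Together with \eqref{e:local}, this shows that for every bounded uniformly continuous $F$,
\[
\limsup_{t\to\infty}\big|\Ex F(T_\R R_t)-\Ex F(T_\R\calR_k)\big|\le2\|F\|_\infty\,\sup_{t\ge1}\Pr\big(N_t>\kappa M^2/2\big).
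\]
The right side tends to $0$ as $M\to\infty$. This proves \eqref{e:bessel}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:main2}]
The two factors in the numerator of $f_{p,t}$ in \eqref{e:dens} are independent. Reflecting the noise by $s\mapsto t-s$ in the chaos expansion of $\calZ$ shows that $\calZ(\cdot,pt;0,t)$ has the law of $\calZ(0,0;\cdot,(1-p)t)$. By the Chapman--Kolmogorov equation, the denominator is the integral of the numerator. Hence $f_{p,t}$ has the law of $e^{G_t}/\int_\R e^{G_t}$ with $k=2$ and $(p_1,p_2)=(p,1-p)$. By definition, $f_{*,t}$ has this form with $k=1$ and $p_1=1$.

By Theorem \ref{t:bessel}, for every $t>0$ the density $e^{G_t}/\int_\R e^{G_t}$ almost surely has the unique mode $\mx_t$. Recentered there, it equals $e^{-R_t}/\int_\R e^{-R_t}$. The map $(g,z)\mapsto e^{-g}/z$ is continuous from $C(\R)\times(0,\infty)$ to $C(\R)$, so both limits follow from \eqref{e:bessel}.
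\end{proof}

\end{document}
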